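\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\gH{g_{\mathbb H}}
\def\tr{\operatorname{tr}}
\def\osc{\operatorname{osc}}
\def\dv{\operatorname{div}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newtheorem*{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Generic failure of inverse mean curvature flow]{Generic and unbounded failure of inverse mean curvature flow on asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neves found an asymptotically hyperbolic $3$-manifold on which inverse mean curvature flow, started at an outer minimizing sphere with $H=2$, does not become round. We show that this happens for an open and dense set of the smoothly compactifiable metrics that satisfy the hypotheses of Wang's Penrose conjecture. We also show that the mass and the limit of the Hawking mass are unrelated. For any $a,b>1$ there is an example with scalar curvature $-6$ and outermost horizon in which they equal $a$ and $b$ times the Hawking mass of the horizon. Finally, every metric on $S^2$ is the limit of a flow starting at an outer minimizing sphere with $H=2$, and of one starting at an outermost minimal sphere.
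\end{abstract}

\maketitle

\section{Introduction}

The Riemannian Penrose inequality for asymptotically flat $3$-manifolds is due to Huisken and Ilmanen \cite{HI} and to Bray \cite{Bray}. The first of these proofs follows the Hawking mass along inverse mean curvature flow from the horizon to infinity. For an asymptotically hyperbolic $3$-manifold $(N,g)$ with $R\geq-6$ and mass $M$, Wang \cite{Wang} proposed the following analogue.

\begin{conj}
If $\Sigma_0=\partial N$ is an outermost sphere with $H=2$, then
$$M\geq m_0:=\left(|\Sigma_0|/16\pi\right)^{1/2},$$
with equality only for Anti--de Sitter--Schwarzschild space.
\end{conj}

Neves \cite{Neves} showed that here the flow need not become round. He constructed a manifold with $R=-6$, bounded by an outer minimizing sphere with $H=2$, in which the flow from the boundary is not asymptotic to the spheres of any coordinate system. Hung and Wang \cite{HW} found flows with non-round limits in hyperbolic space itself. Shi and Zhu \cite{SZ} proved that weak solutions are eventually smooth. They also proved that the Hawking mass has limit at least $M$ if the end is asymptotically Anti--de Sitter--Schwarzschild with positive mass. A proof of the Penrose inequality for minimal boundaries was recently announced in \cite{OA}; we make no use of it.

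The boundary in Neves's example is not shown to be outermost. Moreover, the flow in \cite{Neves} whose Hawking mass exceeds $M$ is an auxiliary one, which does not start at a horizon. In this paper we determine how far apart the two masses can be under the hypotheses of the conjecture, and we show that non-round limits are the rule.

\subsection{Notation and Definitions}

We write $g_0$, $\nabla_0$, $\Delta_0$ for the round metric of $S^2\subset\R^3$, its connection and its Laplacian, and $\av{\cdot}$ for the average with respect to $g_0$. A function or tensor on $S^2$ is \emph{even} if it is invariant under the antipodal map. With $y=1/\sinh r$, the hyperbolic metric is
$$\gH=dr^2+\sinh^2r\,g_0=y^{-2}\left(\frac{dy^2}{1+y^2}+g_0\right).$$

\begin{defi}
A complete $3$-manifold $(N,g)$ with compact boundary is \emph{asymptotically hyperbolic} if, outside a compact set, there are coordinates $(r,\theta)$ in which
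$$g=\gH+h/(3\sinh r)+Q.$$
Here $h$ is a symmetric $2$-tensor on $S^2$, and $Q$ and its first three covariant derivatives are $O(e^{-4r})$. The \emph{mass} is $M=\frac14\|\av{(1,\theta)\tr_{g_0}h}\|$, where $\|(p_0,\vec p\,)\|=(p_0^2-|\vec p\,|^2)^{1/2}$.

The metric is \emph{smooth at infinity} if in some coordinates $g=\gH+yT$, where $T$ is a tensor that is smooth in $(y,\theta)$ up to $y=0$.
\end{defi}

The second condition implies the first (see Section \ref{basic}), and all our examples satisfy it. Two coordinate systems differ by an isometry of hyperbolic space, up to terms that vanish at infinity \cite{Wang,CH}. Given a coordinate system with radial function $s$, we denote by $\overline s_t$ and $\underline s_t$ the maximum and minimum of $s$ on a surface $\Sigma_t$.

A boundary sphere with $H=2$ is \emph{outermost} if $N$ contains no other sphere with $H=2$, and similarly for $H=0$. It is \emph{outer minimizing} if every other surface enclosing it has larger area.

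By \emph{the flow} we mean the solution $(\Sigma_t)_{t\geq0}$ of inverse mean curvature flow starting at $\Sigma_0=\partial N$, in the weak sense of \cite{HI}. We set
$$m_H(\Sigma)=\left(\frac{|\Sigma|}{16\pi}\right)^{1/2}\left(1-\frac1{16\pi}\int_\Sigma (H^2-4)\right),\qquad m_\infty=\lim_{t\to\infty}m_H(\Sigma_t).$$
The \emph{limit metric} is the limit of the induced metrics of $\Sigma_t$, scaled to have area $4\pi$.

\subsection{Statement of the main results}

Along a smooth flow with $R\geq-6$ and $H(\Sigma_0)=2$, the Hawking mass increases from $m_0$ to $m_\infty$. The conjecture would follow from $m_\infty\leq M$. Our main theorem shows that there is no relation between these two numbers.

\begin{thm}\label{main}
Let $a>1$, $b>1$ and $L>0$. For every sufficiently large $m_0$ there is an asymptotically hyperbolic $3$-manifold with the following properties.
\begin{enumerate}
\item[(i)] The scalar curvature is $-6$. The boundary is an outermost and outer minimizing sphere with $H=2$ and area $16\pi m_0^2$.
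\item[(ii)] The flow is smooth, and $\lim_{t\to\infty}(\overline s_t-\underline s_t)\geq L$ in every coordinate system.
\item[(iii)] $M=a\,m_0$ and $m_\infty=b\,m_0$.
\end{enumerate}
\end{thm}

For a smooth flow, the monotonicity formula gives $m_\infty\geq m_0$, with equality only for Anti--de Sitter--Schwarzschild space. The conjecture asserts the same for $M$. So, granting the conjecture, the set of all pairs $(M/m_0,m_\infty/m_0)$ is exactly $(1,\infty)^2\cup\{(1,1)\}$. In particular, the flow can overshoot the mass by any factor on manifolds where the conjectured inequality is almost an equality.

If only the ratio of the two masses is prescribed, the horizon can have any size.

\begin{thm}\label{area}
For all $m_0>0$, $\kappa>0$ and $L>0$ there is an asymptotically hyperbolic $3$-manifold that satisfies \textup{(i)} and \textup{(ii)} above and has $m_\infty=\kappa M$.
\end{thm}

Next we prescribe the limit metric, up to diffeomorphism.

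\begin{thm}\label{limit}
Let $\gamma$ be a smooth metric on $S^2$ with area $4\pi$ and Gaussian curvature $K$. There is an asymptotically hyperbolic $3$-manifold with $R=-6$, whose flow is smooth for $t>0$ and has limit metric $\gamma$, and whose boundary is any one of the following:
\begin{enumerate}
\item[(i)] an outer minimizing sphere with $H=2$, of any given area;
\item[(ii)] an outermost minimal sphere, of any given area;
\item[(iii)] an outermost and outer minimizing sphere with $H=2$, of any sufficiently large area, provided $\lambda_1(-\Delta_\gamma+K)>0$.
\end{enumerate}
\end{thm}

Finally, fix a compact connected $3$-manifold $\overline N$ bounded by two spheres $\Sigma_0$ and $S_\infty$, and a defining function $\rho$ for $S_\infty$. Let $\mathcal X$ be the set of metrics on $N=\overline N\setminus S_\infty$ that have $R\geq-6$, are smooth at infinity in some collar of $S_\infty$, and make $\Sigma_0$ an outermost sphere with $H=2$. We give $\mathcal X$ the topology of smooth convergence of $\rho^2g$ on $\overline N$.

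\begin{thm}\label{generic}
The metrics whose flow satisfies $\liminf_{t\to\infty}(\overline s_t-\underline s_t)>0$ in every coordinate system form an open and dense subset of $\mathcal X$. The same holds in the subspace where $R=-6$.
\end{thm}

We do not know whether all pairs $(a,b)$ occur for a horizon of fixed area, or whether the condition on $\lambda_1$ in Theorem \ref{limit} (iii) can be dropped.

As in \cite{Neves}, we prescribe the scalar curvature through the parabolic equation for the lapse introduced by Bartnik \cite{Bartnik} and used by Shi and Tam \cite{ST}; see also \cite{Jang,Racz}. The difference is that we do not take the leaves from a flow in a background space. We choose their metrics freely, subject to a fixed area form. Such paths of metrics, and the operator $-\Delta+K$, appear in the collars of Mantoulidis and Schoen \cite{MS}; see \cite{CCM} for the hyperbolic case. We add mass in chosen directions by short pulses of shear, an idea familiar from Christodoulou \cite{Chr}.

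Section \ref{proofs} proves the four theorems, using the results of the later sections. Section \ref{basic} computes the geometry of our metrics, Section \ref{exist} solves the equation for the lapse, and Section \ref{weak} treats the weak flow near infinity.

\section{Proof of the main theorems}\label{proofs}

For a smooth function $f$ on $S^2$, let $B_f$ be the trace-free part of $\nabla_0^2f-df\otimes df$. A smooth path of metrics $(\gamma_x)_{0\leq x\leq x_0}$ on $S^2$ is \emph{admissible} if the $\gamma_x$ share one area form, of total area $4\pi$, and if after a fixed diffeomorphism
$$\gamma_x=\gamma+x^2B_f+O(x^3),\qquad \gamma=e^{2f}g_0 .$$
Let $K_x$ be the curvature of $\gamma_x$ and $K$ that of $\gamma$. We consider metrics on $(0,x_0]\times S^2$ of the form
\begin{equation}\label{ansatz}
g=x^{-2}\left(V^{-1}dx^2+\gamma_x\right),\qquad V=1+x^2K-2x^3\psi>0,
\end{equation}
where $\psi$ is smooth up to $x=0$. Anti--de Sitter--Schwarzschild space is the case where $\gamma_x=g_0$ and $\psi$ is constant.

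By Proposition \ref{geom}, such a metric is smooth at infinity. The level sets of $x$ are outer minimizing, have $H=2\sqrt V$, and form a smooth flow with limit metric $\gamma$. Moreover
\begin{equation}\label{masses}
M=\left\|\av{(1,\theta)\,e^{3f}\psi(0,\theta)}\right\|,\qquad m_\infty=\av{e^{2f}\psi(0,\theta)}.
\end{equation}
We exploit the fact that the two weights in \eqref{masses} are different.

If $U$ is a symmetric trace-free endomorphism of $(TS^2,\gamma)$, then $\gamma\exp U$ is a metric with the same area form as $\gamma$. Let $B$ be $B_f$ with an index raised by $\gamma$. A \emph{pulse} is a smooth family $S(\sigma)$ of such endomorphisms with compact support in $0<\sigma<1$. It defines an admissible path and a function:
\begin{equation}\label{pulse}
\begin{aligned}
\gamma_x&=\gamma\exp\left(\varepsilon S(x/\varepsilon)+x^2B\right),\quad 0\leq x\leq\varepsilon,\\
E(\sigma,\theta)&=\int_\sigma^1\frac{|S'(\lambda)|^2}{16\lambda^2}\,d\lambda .
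\end{aligned}
\end{equation}
Proposition \ref{large} shows that the pulse increases $\varepsilon\psi$ by $E+O(\varepsilon)$.

\subsection{Prescribing both masses}

Since $Ke^{2f}=1-\Delta_0f$, we have
$$I(f):=\av{Ke^{3f}}=\av{e^f(1+|\nabla_0f|^2)}.$$

\begin{lemm}\label{wells}
There are smooth even functions $f_j$ with $\av{e^{2f_j}}=1$ such that $\lambda_1(-\Delta+K)>0$ for each metric $e^{2f_j}g_0$, and
$$I(f_j)\to1,\qquad \min f_j\to-\infty,\qquad \max f_j\to+\infty .$$
\end{lemm}

\begin{proof}
Write $g_0=\cosh^{-2}\tau\,(d\tau^2+d\varphi^2)$. For large $T$, choose a smooth odd function $\eta(\tau)$ with compact support in $\{|\tau|\geq T\}$ and $|\eta|\leq1/(2|\tau|)$. We require that $\eta\geq0$ on $[T,T^2]$, that $\eta\leq0$ on $[T^2,\infty)$, and that
$$\eta=1/(2\tau)\ \text{ on }[2T,T^2/2],\qquad \eta=-1/(2\tau)\ \text{ on }[2T^2,T^4].$$
Put $c=\int_0^\infty\eta^2\leq1/(4T)$. Let $\xi$ and $p$ be the even functions that vanish at $0$ and satisfy $\xi'=\eta$ and $p''=c\cosh^{-2}\tau-\eta^2$. Set $f=p-\xi$. For $\tau\geq0$,
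$$p'=\int_\tau^\infty\eta^2-c(1-\tanh\tau).$$
So for large $\tau$ the function $f-c\log(1+e^{-2\tau})$ is constant, and $f$ is smooth on $S^2$. The positive function $w=e^\xi$ satisfies
$$-\Delta_0w+(1-\Delta_0f)w=w\left(1-\cosh^2\tau\,(p''+\eta^2)\right)=(1-c)w>0 .$$
Hence $\lambda_1(-\Delta+K)>0$ for $e^{2f}g_0$.

On $[0,T]$ we have $0\leq f'=p'\leq1/(4T)$. On $[T,\infty)$ we have $|p'|\leq1/(4\tau)$ and $|f'|\leq3/(4\tau)$. Thus $|f|\leq\frac14+\frac34\log^+(|\tau|/T)$, and $\int_\R e^ff'^2d\tau\leq C/T$. As $T\to\infty$, dominated convergence gives $\av{e^{2f}}\to1$ and $I(f)\to1$. Finally, since $p\geq-c\log2$,
$$f(T^2)\leq\tfrac14+\tfrac14\log T-\tfrac12\log(T/4),\qquad f(\infty)\geq\tfrac12\log(T/2)-1 .$$
It remains to add to $f$ the small constant that makes $\av{e^{2f}}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{wells} we can fix $f=f_j$ with $\osc f\geq L$ and
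$$\min e^f<k:=\frac{a-I(f)}{b-1}<\max e^f.$$
Let $\gamma=e^{2f}g_0$ and $\lambda_1=\lambda_1(-\Delta_\gamma+K)$. Choose even symmetric trace-free endomorphisms $P_+$ and $P_-$, supported in $\{e^f>k\}$ and $\{e^f<k\}$ respectively, with $2\av{e^{2f}|P_\pm|^2}=1$. The numbers $k_\pm=2\av{e^{3f}|P_\pm|^2}$ satisfy $k_-<k<k_+$. Therefore the affine map
$$\Phi(\alpha_+,\alpha_-)=\left(I(f)+k_+\alpha_++k_-\alpha_-,\ 1+\alpha_++\alpha_-\right)$$
is invertible, and $\Phi^{-1}(a,b)$ lies in the open positive quadrant. Let $D$ be a closed disc in that quadrant centered at this point. For $\alpha\in D$ consider the pulse
$$S=\chi(\sigma)\left(\sqrt{\alpha_+}\,P_++\sqrt{\alpha_-}\,P_-\right),\qquad\text{where}\quad\int_0^1\frac{\chi'^2}{16\sigma^2}\,d\sigma=1 .$$
Then $E(0,\cdot)=\alpha_+|P_+|^2+\alpha_-|P_-|^2$. We take the support of $\chi$ so close to $0$ that $4\sigma E\leq\lambda_1(1-\sigma)$ for all $\alpha\in D$.

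Let $\varepsilon=1/(2m_0)$. For large $m_0$, Proposition \ref{long} gives a metric \eqref{ansatz} with the path \eqref{pulse}, with $R=-6$, and with $V=1$ at $x=\varepsilon$. Its boundary has $H=2$ and area $16\pi m_0^2$, and it is outermost by Proposition \ref{outer}. This proves (i). Property (ii) follows from Lemma \ref{osc}.

At the boundary $\varepsilon\psi=K/2$. So Proposition \ref{large} gives
$$\psi(0,\cdot)/m_0=K+2E(0,\cdot)+O(\varepsilon)$$
uniformly on $D$. By uniqueness $\psi$ is even, so \eqref{masses} gives
$$(M/m_0,\ m_\infty/m_0)=\Phi(\alpha)+O(\varepsilon).$$
The left side is continuous in $\alpha$. For small $\varepsilon$, Brouwer's theorem shows that it equals $(a,b)$ for some $\alpha\in D$.
\end{proof}

\subsection{Horizons of arbitrary area}

\begin{lemm}\label{cone}
Let $x_0>0$ and $L'>0$. There is a smooth path $\gamma_x$, $x_0/2\leq x\leq x_0$, with fixed area form and constant near both ends, such that $|\partial_x\gamma_x|^2<8K_x$. At $x_0$ it is a unit round metric. At $x_0/2$ it equals $e^{2f}g_0$, where $f$ is even and $f>L'$ at the poles.
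\end{lemm}

\begin{proof}
Let $z\in[-1,1]$, $\zeta=1-z^2$ and $0<\delta\leq1/2$. For $k\geq0$ put
$$\gamma^k=\frac{dz^2}{q}+q\,d\varphi^2,\qquad q=(1-\delta)\zeta+\delta\,\frac{\log(1+k\zeta)}{k}.$$
These are smooth metrics on $S^2$ with area form $dz\,d\varphi$, and $\gamma^0$ is round. The curvature is
$$K^k=-\frac{q_{zz}}2=1-\delta+\frac{\delta}{1+k\zeta}+\frac{2\delta kz^2}{(1+k\zeta)^2}\geq\frac{\delta(1+k)}{(1+k\zeta)^2},$$
as one sees by treating $\zeta\leq1/2$ and $\zeta\geq1/2$ separately. We have $q\geq\zeta/2$, and $0\leq\log(1+w)-\frac w{1+w}\leq\frac{w}{1+w}\log(1+w)$ for $w\geq0$. Hence
$$|\partial_k\gamma^k|=\sqrt2\,|\partial_k\log q|\leq\frac{2\sqrt2\,\delta\log(1+k)}{k(1+k\zeta)}\leq\sqrt{8K^k}\cdot\frac{\sqrt\delta\,\log(1+k)}{k\sqrt{1+k}} .$$
Fix $\delta$ so small that the integral of the last factor over $0<k<\infty$ is less than $x_0/2$. Then the path from $\gamma^0$ to any $\gamma^k$ can be parametrized as required.

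With $\tau=\int_0^zdz/q$ we have $\gamma^k=q(d\tau^2+d\varphi^2)=e^{2f}g_0$, where $e^{2f}=q\cosh^2\tau$. At the poles $f=\int_0^1(q^{-1}-\zeta^{-1})\,dz$. This tends to infinity with $k$, because $q$ decreases to $(1-\delta)\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{area}]
Apply Lemma \ref{cone} with $x_0=1/(2m_0)$ and $L'=\max\{L,-\log\kappa\}$. Since $\min f\leq0$, we have $\osc f\geq L$. Let $\chi$ be a cutoff equal to $1$ on $[0,1/2]$ and supported in $[0,1)$. Continue the path to $x=0$ by $\gamma\exp(\chi(x/x_1)x^2B)$. For small $x_1$ the inequality $|\partial_x\gamma_x|^2<8K_x$ persists. By Proposition \ref{long}, the solution with $R=-6$ and $V=1$ at $x_0$ has $V>1$ for $0<x<x_0$.

Let $P\neq0$ be a symmetric trace-free endomorphism supported in a small disc about the north pole, and let $P^*$ be its antipodal image. For $0\leq\alpha\leq1$ take the pulse $S=\chi_1(\sigma)(P+\alpha P^*)$, with $\chi_1\neq0$ so small that $2E<K$. Replace the path on $[0,\varepsilon]$ by \eqref{pulse} and solve again. The solution is unchanged for $x\geq\varepsilon$, so $\varepsilon\psi(\varepsilon,\cdot)=O(\varepsilon)$ in every $C^k$ norm. By Proposition \ref{large},
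$$\varepsilon\psi(\varepsilon\sigma,\cdot)=E(\sigma,\cdot)+O(\varepsilon).$$
Hence $V>1$ for all $0<x<x_0$ when $\varepsilon$ is small. The interior is thus foliated by spheres with $H>2$, and the boundary is outermost by the maximum principle. Property (ii) follows from Lemma \ref{osc}.

By \eqref{masses}, uniformly in $\alpha$,
$$\lim_{\varepsilon\to0}\frac{m_\infty}{M}=\frac{\av{e^{2f}(|P|^2+\alpha^2|P^*|^2)}}{\left\|\av{(1,\theta)\,e^{3f}(|P|^2+\alpha^2|P^*|^2)}\right\|}.$$
For $\alpha=1$ this is less than $\kappa$ if the disc is small, since $e^{-f}<\kappa$ near the poles. For $\alpha=0$ it is at least $e^{-\max f}/\sin\delta_1$, where $\delta_1$ is the radius of the disc. This exceeds $\kappa$ if $\delta_1$ is small. For small $\varepsilon$, some $\alpha$ therefore gives $m_\infty=\kappa M$.
\end{proof}

\subsection{Prescribing the limit metric}

\begin{proof}[Proof of Theorem \ref{limit}]
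By uniformization we may assume $\gamma=e^{2f}g_0$. For (iii), use \eqref{pulse} with $S=0$ and $V=1$ at $x=\varepsilon$, and apply Proposition \ref{outer}.

For (i) and (ii), Moser's theorem \cite{Moser} gives a unit round metric with the same area form as $\gamma$. Write it as $\gamma\exp U$. Start with the Anti--de Sitter--Schwarzschild space over this round metric whose boundary has the required area and mean curvature. With $\chi$ as in the previous proof, replace its constant path for $x\leq x_1$ by
$$\gamma_x=\gamma\exp\left((1-\chi(x/x_1))U+\chi(x/x_1)x^2B\right).$$
The curvatures $K_x$ are bounded independently of $x_1\leq1$, so $x^2K_x>-3$ when $x_1$ is small. Proposition \ref{long} continues the metric from $x_1$ to $x=0$ with $R=-6$. All interior leaves have $H>0$. So the boundary is outer minimizing, and the interior contains no closed minimal surface.
\end{proof}

\subsection{Genericity}

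\begin{proof}[Proof of Theorem \ref{generic}]
For $g\in\mathcal X$, let $u$ be the proper weak solution of $\dv(\nabla u/|\nabla u|)=|\nabla u|$ that vanishes on $\Sigma_0$ \cite[Theorems 2.2 and 3.1]{HI}. By Proposition \ref{reg}, a constant multiple $x$ of $e^{-u/2}$ is a smooth defining function for $S_\infty$, and the limit metric is $x^2g|_{TS_\infty}$. Let $\mathcal R$ be the set of $g$ whose limit metric is round. By Lemma \ref{osc}, we must show that $\mathcal R$ is closed and has empty interior.

\emph{$\mathcal R$ is closed.} Let $g_j\in\mathcal R$ converge to $g\in\mathcal X$, and let $u_j$ and $u$ be the weak solutions. Let $x$ be the function associated with $g$. On a collar $\{x\leq x_0\}$,
$$\dv_{g_j}\frac{\nabla u}{|\nabla u|}-|\nabla u|_{g_j}=x\overline H_j,$$
where $\overline H_j$ is the mean curvature of the level sets of $x$ in the metric $x^2g_j$. The corresponding quantity for $g$ vanishes, so $\delta_j=\sup|\overline H_j|\to0$. For a fixed large $C$, the functions $u\pm C\delta_j(x_0-x)$ are upper and lower barriers for the equation of $g_j$. The comparison principle gives
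$$\sup_{x\leq x_0}|u_j-u|\leq\sup_{x=x_0}|u_j-u|+C\delta_j .$$
The $u_j$ are locally uniformly Lipschitz by \cite[Theorem 3.1]{HI}, and uniformly proper by the lower barrier. By the compactness and uniqueness theorems of \cite[Section 2]{HI}, they converge to $u$ locally uniformly. The last estimate then shows that they converge uniformly.

So the metrics $\hat\gamma_j=x^2g_j|_{TS_\infty}$ converge smoothly to the limit metric $\gamma$ of $g$, and $e^{2\phi_j}\hat\gamma_j$ has constant curvature $c_j$ for some functions $\phi_j\to0$ uniformly. By Gauss--Bonnet, $c_j\to1$. Passing to the limit in the sense of distributions in $K_{\hat\gamma_j}-\Delta_{\hat\gamma_j}\phi_j=c_je^{2\phi_j}$, we find that $\gamma$ is round.

\emph{$\mathcal R$ has empty interior.} Let $g\in\mathcal R$. By Proposition \ref{reg}, near infinity $g$ has the form \eqref{ansatz} with $\gamma_x=g_0\exp U(x)$ and $U=O(x^3)$. By \eqref{psi} below, $R=-6+x^4\varrho$ with $\varrho$ smooth. Fix $x_0$ so small that \eqref{hyp} holds and $1-2x\psi>0$ for $x\leq x_0$.

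Choose $f_j\to0$ smoothly such that $e^{2f_j}g_0$ has area $4\pi$ and is not round. Moser's argument gives diffeomorphisms $\Phi_j\to\mathrm{id}$ that pull back the area form of $e^{2f_j}g_0$ to that of $g_0$. With $B_j$ the endomorphism associated with $f_j$, write
$$\Phi_j^*\left(e^{2f_j}g_0\exp(x^2B_j)\right)=g_0\exp U_j(x).$$
Then $U_j$ is trace-free and tends to zero smoothly. The paths $g_0\exp(U+\chi(x/x_0)U_j)$ are admissible and converge to $\gamma_x$. Apply Proposition \ref{long} to them, keeping $\varrho$ and the value of $V$ at $x_0$. We obtain metrics $g_j\to g$ that agree with $g$ on a neighborhood of $\{x\geq x_0\}$ and have the same scalar curvature as $g$.

For large $j$, the leaves in $\{x\leq x_0\}$ have $H>2$. So every sphere with $H=2$ lies in the region where $g_j=g$. Hence $g_j\in\mathcal X$.

It remains to check that $u$ is the weak solution for $g_j$, since then $g_j\notin\mathcal R$. We must show that each set $\Omega_t=\{u<t\}$ minimizes $J(F)=|\partial^*F|-\int_F|\nabla u|$, computed with $g_j$. Let $\Omega$ be the sublevel set bounded by $\{x=x_0\}$, and let $F$ be a competitor. Since $g_j=g$ near $\overline\Omega$, we have $J(F\cap\Omega)\geq J(\Omega_t\cap\Omega)$. Outside $\Omega$ the function $u$ is a smooth solution for $g_j$, so $J(F\cup\Omega)\geq J(\Omega_t\cup\Omega)$ by the divergence theorem. Therefore
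$$J(F)\geq J(F\cap\Omega)+J(F\cup\Omega)-J(\Omega)\geq J(\Omega_t).\qedhere$$
\end{proof}

\section{Basic properties of metrics foliated by the flow}\label{basic}

From now on a prime denotes $\partial_x$, except in $S'$. The Laplacian of $\gamma_x$ is $\Delta_x$. In the next proposition, gradients and norms are taken with respect to $\gamma_x$.

\begin{prop}\label{geom}
Let $g$ be as in \eqref{ansatz}, with $\gamma_x$ admissible.
\begin{enumerate}
\item[a)] The surfaces $\Sigma_t=\{x=x_0e^{-t/2}\}$ form a smooth flow. They are outer minimizing, and $H=2\sqrt V$, $m_H(\Sigma_t)=\av{e^{2f}\psi}$.
\item[b)] The scalar curvature is $-6+x^4\varrho$ if and only if
\begin{equation}\label{V}
-xV'=x^2\left(\frac{\Delta_xV}{2V}-\frac{3|\nabla V|^2}{4V^2}\right)+3+x^2K_x-\frac{x^4\varrho}2-\left(3+\frac{x^2|\gamma_x'|^2}8\right)V .
\end{equation}
Equivalently,
\begin{multline}\label{psi}
-\psi'=\frac{x\Delta_x\psi}{2V}+\frac{3x^2|\nabla(K-2x\psi)|^2}{8V^2}\\-\frac{\Delta_xK}{4V}+\frac{K-K_x}{2x^2}+\frac{|\gamma_x'|^2V}{16x^2}+\frac\varrho4 .
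\end{multline}
\item[c)] The metric is smooth at infinity, in coordinates with $y=xe^{-f}(1+O(x^2))$. It is asymptotically hyperbolic with $\tr_{g_0}h=4e^{3f}\psi(0,\cdot)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $g=(4V)^{-1}dt^2+x^{-2}\gamma_x$, and the area form of $\Sigma_t$ is $e^t$ times a fixed form. So $H=2\sqrt V$ and the normal speed is $1/H$. The unit normal field has positive divergence, so the leaves are outer minimizing. The formula for $m_H$ follows from Gauss--Bonnet.

The Gauss equation and the variation formula for $H$ give
$$R=2x^2K_x-2x^2H\Delta_xH^{-1}-\partial_tH^2-H^2-|A|^2 .$$
Here $\partial_t=-\frac x2\partial_x$ and $|A|^2=2V+\frac14x^2|\gamma_x'|^2V$. This yields \eqref{V}, and substituting for $V$ yields \eqref{psi}.

For c), suppose first that $g=\gH+yT$ with $T$ smooth. Let $\beta$ be a function and $Z$ a vector field on $S^2$. The change of coordinates $(y,\theta)\mapsto(y+\beta y^4,\exp_\theta(y^4Z))$ adds $6\beta\,dy^2-2\beta g_0+8\,dy\,Z^\flat$ to the boundary value of $T$. A suitable choice removes all components that involve $dy$. So $g$ is asymptotically hyperbolic, and in terms of the original $T$ at $y=0$,
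\begin{equation}\label{trh}
\tr_{g_0}h=3\tr_{g_0}(T|_{TS^2})+2T_{yy}.
\end{equation}

Now let $\Psi(x,\theta)=\left(xe^{-f}(1+qx^2),\ \exp_\theta(x^2Z)\right)$, where
$$Z=\tfrac12e^{-2f}\nabla_0f,\qquad q=\tfrac14e^{-2f}(\Delta_0f-|\nabla_0f|^2).$$
Expanding in $x$, with all norms taken with respect to $g_0$,
\begin{align*}
x^2\Psi^*\gH={}&\left(1+x^2(4q-e^{-2f}+4e^{2f}|Z|^2)\right)dx^2+x\,dx\,(4e^{2f}Z^\flat-2df)\\
&+\gamma+x^2\left(df\otimes df+e^{2f}\mathcal L_Zg_0-2q\gamma\right)+x^3dx\,\omega+O(x^4)\\
={}&(1-x^2K)\,dx^2+\gamma+x^2B_f+x^3dx\,\omega+O(x^4)
\end{align*}
for some $1$-form $\omega$ on $S^2$. There are no other terms of order three, by the symmetry $x\mapsto-x$. The $x^3$ coefficient $C$ of $\gamma_x$ is trace-free, because the area form is fixed. Hence
$$g-\Psi^*\gH=x\left(2\psi\,dx^2+C-dx\,\omega\right)+O(x^2).$$
In the coordinates given by $\Psi$, this says that $g=\gH+yT$, where at $y=0$ we have $T_{yy}=2e^{3f}\psi$ and $\tr_{g_0}(T|_{TS^2})=0$. Now apply \eqref{trh}.
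\end{proof}

\begin{lemm}\label{osc}
Suppose that $\Sigma_t$ is the graph $r=c_t+f(\theta)+o(1)$, where $c_t\to\infty$. Then $\lim(\overline s_t-\underline s_t)$ exists in every coordinate system. It is positive in all of them if and only if $e^{2f}g_0$ does not have constant curvature. If $f$ is even, it is always at least $\osc f$.
\end{lemm}

\begin{proof}
In any other coordinate system $s=r+\log\ell(\theta)+o(1)$, where $\ell=\cosh d-\sinh d\,(\theta\cdot\theta_0)$ for some $d\geq0$ and $\theta_0\in S^2$. All such $\ell$ occur. So the limit is $\osc(f+\log\ell)$. The metrics of constant curvature conformal to $g_0$ are the multiples of the metrics $\ell^{-2}g_0$, which gives the second claim. If $f$ is even, it attains its maximum at a point where $\ell\geq\cosh d$ and its minimum at a point where $\ell\leq\cosh d$. This gives the last claim.
\end{proof}

\section{Long time existence for the lapse equation}\label{exist}

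Equations \eqref{V} and \eqref{psi} are parabolic in the direction of decreasing $x$.

\begin{prop}\label{long}
Let $\gamma_x$ be admissible, let $\varrho$ be smooth on $[0,x_0]\times S^2$, and assume
\begin{equation}\label{hyp}
3+x^2K_x-x^4\varrho/2>0 .
\end{equation}
For every smooth positive value of $V$ at $x_0$, equation \eqref{psi} has a unique solution $\psi\in C^\infty([0,x_0]\times S^2)$ with $V>0$. It depends continuously on the data in the smooth topology.

If moreover $\varrho=0$, $|\gamma_x'|^2<8K_x$, and $V=1$ at $x_0$, then $V>1$ for $0<x<x_0$.
\end{prop}

\begin{proof}
By \eqref{hyp}, small and large positive constants are sub- and supersolutions of \eqref{V}. So $C^{-1}\leq V\leq C$, and the theory of quasilinear parabolic equations \cite[Chapter V]{LSU} gives a unique smooth solution on $(0,x_0]$. Under the additional hypotheses, the constant $1$ is a strict subsolution. This proves the last claim.

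Since $\gamma_x=\gamma+O(x^2)$, the last four terms in \eqref{psi} are smooth up to $x=0$ as functions of $(x,\theta,V)$. In particular they are bounded. The gradient term is bounded wherever $\nabla\psi=0$. So $\psi$ is bounded, by the maximum principle.

Let $k(\theta)$ be the sum of those four terms at $x=0$, $V=1$. Put $\hat\psi=\psi+xk$ and $\tau=x_0^2-x^2$. Then \eqref{psi} becomes
$$\partial_\tau\hat\psi=\frac1{4V}\Delta_x\hat\psi+G(x,\theta,\hat\psi,\nabla\hat\psi),$$
where $G$ is smooth and at most quadratic in the gradient. This equation is uniformly parabolic on the finite interval $0\leq\tau<x_0^2$. Its coefficients and their $\theta$-derivatives are H\"older continuous in $\tau$. The H\"older and gradient estimates of \cite[Chapter V]{LSU}, followed by Schauder estimates, bound all $\theta$-derivatives of $\psi$ up to $x=0$. Equation \eqref{psi} then bounds all $x$-derivatives. These bounds are locally uniform in the data, so continuous dependence follows from uniqueness.
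\end{proof}

In the rest of this section, $\varrho=0$ and $\gamma_x$ is the path \eqref{pulse}. We put
$$\sigma=x/\varepsilon,\qquad v(\sigma,\theta)=\varepsilon\psi(\varepsilon\sigma,\theta),\qquad\text{so that}\qquad V=1+x^2(K-2\sigma v).$$
We write $\Delta=\Delta_\gamma$. The initial value $v_1=v(1,\cdot)$ and the pulse $S$ may vary in sets that are bounded in $C^\infty$, provided the supports of the pulses stay in a fixed compact subset of $(0,1)$. All constants are uniform over such sets. For small $\varepsilon$, Proposition \ref{long} applies.

\begin{prop}\label{large}
For small $\varepsilon$, the function $z=v-v_1-E$ satisfies
$$\|z(\sigma,\cdot)\|_{C^2}\leq C\varepsilon,\qquad|\partial_\sigma z|\leq C\varepsilon,\qquad|z|\leq C\varepsilon(1-\sigma).$$
\end{prop}

\begin{proof}
Near $\sigma=0$ we have $\gamma_x=\gamma\exp(\varepsilon^2\sigma^2B)$. Hence, on all of $[0,1]$ and with all $\theta$-derivatives,
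$$\sigma^{-2}(K-K_x)=O(\varepsilon),\qquad\sigma^{-2}|\gamma_x'|^2=\sigma^{-2}|S'|^2+O(\varepsilon).$$
Multiplying \eqref{psi} by $\varepsilon^2$ gives
$$-\partial_\sigma v=\frac{\varepsilon^2\sigma}{2V}\Delta_xv+\frac{3\varepsilon^4\sigma^2}{8V^2}|\nabla(K-2\sigma v)|^2+\frac{|S'|^2}{16\sigma^2}+\varepsilon G_1(\sigma,\theta,v).$$
For bounded $v$, the function $G_1$ and its derivatives in $(\theta,v)$ are bounded independently of $\varepsilon$. Therefore
$$-\partial_\sigma z=\varepsilon^2\sigma\left(\tfrac12\Delta z+G_2\right)+\varepsilon G_1,\qquad z(1,\cdot)=0,$$
where $G_2$ collects the remaining terms.

Let $\|z\|_k=\|(1-\Delta)^{k/2}z\|_{L^2}$. The coefficients of $V^{-1}\Delta_x-\Delta$ are $O(\varepsilon)$, and $H^3(S^2)$ is an algebra. So as long as $\|z\|_4\leq1$, we have $\|G_1\|_4\leq C$ and $\|G_2\|_3\leq C\varepsilon\|z\|_5+C$. It follows that
\begin{align*}
-\frac12\frac d{d\sigma}\|z\|_4^2&\leq\varepsilon^2\sigma\left(-\tfrac12\|z\|_5^2+\tfrac12\|z\|_4^2+\|z\|_5\|G_2\|_3\right)+C\varepsilon\|z\|_4\\
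&\leq C\left(\varepsilon^2+\|z\|_4^2\right).
\end{align*}
Gronwall's inequality gives $\|z\|_4\leq C\varepsilon$ on $[0,1]$, and hence the $C^2$ bound. The equation then bounds $\partial_\sigma z$, and integration gives the last estimate.
\end{proof}

Where $K<0$, the distant leaves of the flow have $H<2$. So to show that the boundary is outermost we need a second foliation.

\begin{prop}\label{outer}
Assume that $v_1=K/2$, that $\lambda_1=\lambda_1(-\Delta+K)>0$, and that $4\sigma E\leq\lambda_1(1-\sigma)$. For small $\varepsilon$, the boundary is the only closed connected surface with $|H|\leq2$.
\end{prop}

\begin{proof}
Let $\tau=-\log\sigma$, so that $g=V^{-1}d\tau^2+x^{-2}\gamma_x$. Consider a graph $\tau=\phi(\theta)$ with $\|d\phi\|_{C^1}\leq C$. Put $q=|d\phi|^2_{\gamma_x}/V$ and $\Lambda=(1+x^2q)^{-1/2}$. Taking the divergence of the unit normal to the level sets of $\tau-\phi$ gives
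$$H=\sqrt V\left(2\Lambda+\partial_\tau\Lambda-x^2\dv_\gamma\left(\Lambda V^{-1}\nabla^{\gamma_x}\phi\right)\right),$$
where $\dv_\gamma$ is taken at fixed $\tau$. By Proposition \ref{large}, the differences $V-1$ and $\gamma_x-\gamma$ are $O(\varepsilon)$, as are their first derivatives in $(\tau,\theta)$. Also
$$2\Lambda+\partial_\tau\Lambda=2\Lambda+\Lambda^3x^2\left(q-\tfrac12\partial_\tau q\right)=2+O(\varepsilon x^2|d\phi|^2).$$
Finally, Proposition \ref{large} gives $K-2\sigma v=(1-\sigma)K-2\sigma E+O(\varepsilon(1-\sigma))$, and this quantity is $O(1-\sigma)$. Altogether,
\begin{equation}\label{Hgraph}
\frac{H-2}{x^2}=(1-\sigma)K-\Delta\phi-2\sigma E+O\big(\varepsilon(1-\sigma+\|d\phi\|_{C^1})\big).
\end{equation}

Let $w>0$ be a first eigenfunction of $-\Delta+K$. For $c>0$ take $\phi=\log(1+cw)$. These graphs foliate the interior of the manifold. On each of them $1-\sigma=cw/(1+cw)$, so $\|d\phi\|_{C^1}\leq C(1-\sigma)$ with $C$ independent of $c$. Moreover
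$$(1-\sigma)K-\Delta\phi=\frac{c\,(Kw-\Delta w)}{1+cw}+|d\phi|^2\geq\lambda_1(1-\sigma).$$
By \eqref{Hgraph},
$$H-2\geq x^2(1-\sigma)\left(\lambda_1/2-C\varepsilon\right)>0 .$$
A closed connected surface other than the boundary touches one of these graphs from inside. At the point of contact it has $|H|>2$.
\end{proof}

\section{The weak flow near infinity}\label{weak}

We use the following result of Shi and Zhu \cite[Theorem 1.1 and Sections 2--4]{SZ}.

\begin{thm}[Shi--Zhu]\label{sz}
Let $g$ be a complete metric on a $3$-manifold with one end. Assume that $g-\gH$ and its first three covariant derivatives are $O(e^{-3r})$, and that $R+6=O(e^{-\alpha r})$ for some $\alpha>3$. Then the weak flow from a smooth connected surface is, for large $t$, a smooth flow of star-shaped spheres. On these $g(\nu,\partial_r)\to1$, and $|A|$ and $1/H$ are uniformly bounded.
\end{thm}

An asymptotically hyperbolic metric has $R+6=O(e^{-4r})$ (see the proof of \cite[Proposition 2.1]{Neves}). So Theorem \ref{sz} applies to every $g\in\mathcal X$, after filling in $\Sigma_0$ with a ball. For particular backgrounds, smooth convergence of the rescaled flow was proved in \cite{Neves} and elsewhere. We need it in the following form.

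\begin{prop}\label{reg}
Let $g\in\mathcal X$, and let $x$ be a positive constant multiple of $e^{-u/2}$. For large $t$ the leaves are graphs $y=xe^{-F(x,\theta)}$, where $F$ is smooth up to $x=0$.

If the limit metric is round and has area $4\pi$ in the normalization given by $x$, then near infinity $g$ has the form \eqref{ansatz} with $\gamma_x=g_0+O(x^3)$.
\end{prop}

\begin{proof}
By Theorem \ref{sz}, the leaves are graphs $-\log y=\phi(t,\theta)$, with $\phi=F-\log x$. Comparison with coordinate spheres shows that $F$ is bounded. The mean curvature of a graph is a smooth function of $(y,\theta,p,q)$ up to $y=0$, where $p=y\nabla_0\phi$ and $q=y^2\nabla_0^2\phi$. Since $y^2(g-\gH)=y^3T$, the flow equation takes the form
\begin{equation}\label{graph}
\partial_t\phi=\tfrac12+G_0(y,p,q)+y^3G_1(y,\theta,p,q),
\end{equation}
with $G_0$ and $G_1$ smooth. The term $G_0$ comes from $\gH$. It is invariant under $O(2)$ and satisfies $G_0(y,0,q)=\big(2-\tr q/(1+y^2)\big)^{-1}-\frac12$.

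Rescale \eqref{graph} to discs of radius $x$ in $S^2$ and unit time intervals. By Theorem \ref{sz} it is then uniformly parabolic, and $p$ and $q$ are bounded. It is also concave in $q$. So the estimates of Krylov \cite{Kry} and Schauder bound all rescaled derivatives of $F$.

Let $Z$ be a Killing field of $S^2$. The function $\partial_t\phi$ lies between two positive constants and solves the linearization of \eqref{graph}. The function $Z\phi$ solves the same linear equation with a source of size $O(x^3)=O(e^{-3t/2})$. Their quotient solves an equation with no zeroth order term and an integrable source, so it is bounded. Applying the rescaled Schauder estimates to $Z\phi$, we get
$$x^k|\nabla_0^{k+1}F|+x^k|\partial_t\nabla_0^{k+1}F|\leq C_k\qquad(k\geq0).$$
Thus $p$, $q$ and, by \eqref{graph}, $\partial_tF$ are $O(x)$. Since $\partial_t=-\frac x2\partial_x$, it also follows that $F$, $p$ and $q$ are Lipschitz in $(x,\theta)$.

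Both $G_0$ and $\partial_pG_0$ vanish when $p=q=0$. With $\tau=-x^2$, Taylor's formula turns \eqref{graph} into
\begin{equation}\label{heat}
\partial_\tau F=e^{-2F}\left(a^{ij}(\nabla_0^2F)_{ij}+b^{ij}F_iF_j+yc\right).
\end{equation}
Here $a$, $b$, $c$ are smooth functions of $(y,\theta,p,q)$, and $a=\frac14g_0^{-1}$ when $y$, $p$ and $q$ vanish. So for small $x$, equation \eqref{heat} is uniformly parabolic, its coefficients are H\"older continuous up to $\tau=0$, and its lower order terms are bounded. The $L^p$ estimates show that $\nabla_0F$ is H\"older continuous. Schauder estimates and differentiation in $\theta$ then bound all $\theta$-derivatives of $F$. The identity $\partial_xF=-2x\partial_\tau F$ bounds all $x$-derivatives. So $F$ is smooth up to $x=0$.

Suppose now that $e^{2F(0,\cdot)}g_0$ is a unit round metric. After composing the coordinates with an isometry of hyperbolic space, we may assume $F(0,\cdot)=0$. Then $F=O(x^2)$ in $C^2(S^2)$. So $\partial_\tau F=O(x)$ by \eqref{heat}, and $F=O(x^3)$. Hence
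$$x^2g=\frac{dx^2}{1+x^2}+g_0+O(x^3).$$
Transport $\theta$ from $S_\infty$ along the gradient lines of $x$. This changes $\theta$ by $O(x^4)$ and removes the mixed terms. We obtain \eqref{ansatz} with $\gamma_x=g_0+O(x^3)$ and $V=1+x^2+O(x^3)$. The area form of $\gamma_x$ is constant because the level sets of $x$ move by inverse mean curvature.
\end{proof}

\end{document}
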